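\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\XXX}{\mathcal{X}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

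\begin{document}

\title{The Hurwitz constant of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the approximation of points of the three-dimensional Heisenberg
group, with its Cygan distance, by points with coordinates in $\QQ(i)$.
We show that the best constant in the analogue of Hurwitz's theorem is
$3^{-1/4}$, so that the Lagrange spectrum begins at $\sqrt[4]{3}$.
This minimum is isolated, and the points that attain it form a single orbit
of the Picard modular group.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
By Hurwitz's theorem, every irrational real number $x$ satisfies
$|x-p/q|<1/(\sqrt5\,q^2)$ for infinitely many fractions $p/q$, and $\sqrt5$
cannot be increased. Let us replace the real line by the \emph{Heisenberg group}
\[
\XXX=\{(\alpha,\beta)\in\CC^2 \mid |\alpha|^2=2\re\beta\},
\qquad
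(\alpha,\beta)(\alpha',\beta')=(\alpha+\alpha',\ \beta+\bar\alpha\alpha'+\beta'),
\]
with its left-invariant \emph{Cygan distance} (or Kor\'anyi gauge distance)
\[
d\bigl((\alpha,\beta),(\alpha',\beta')\bigr)=|\bar\beta-\bar\alpha\alpha'+\beta'|^{1/2}.
\]
The \emph{rational points} of $\XXX$ are the points $(r/q,p/q)\in\XXX$, where
$q,r,p$ are Gaussian integers with no common factor. It is known that, for some
constant $C$, each irrational point lies within $C/|q|$ of infinitely many
rational points. How small can $C$ be? Which points are the hardest to
approximate?

Throughout the paper we write $\omega=(1+\sqrt{-3})/2$ and $P_0=(1,\omega)\in\XXX$.

\begin{theorem}\label{ThmHurwitz}
For every irrational point $P\in\XXX$, there are infinitely many rational points
$(r/q,p/q)\in\XXX$ such that
\[
d\left(P,\left(\frac rq,\frac pq\right)\right)<\frac1{\sqrt[4]{3}\,|q|}.
\]
For $P=P_0$, this becomes false if $\sqrt[4]3$ is replaced by any larger number.
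\end{theorem}

\subsection{Diophantine approximation in the Heisenberg group}
Let $\ZZZ$ be the set of rational points of $\XXX$. The \emph{height} of
$Z=(r/q,p/q)$, written in lowest terms, is $\Ht(Z)=|q|$. The
\emph{approximation constant} and the \emph{Lagrange number} of $P\in\XXX-\ZZZ$ are
\[
\delta(P)=\liminf_{\substack{Z\in\ZZZ\\ \Ht(Z)\to\infty}}\Ht(Z)\,d(P,Z)
\qquad\text{and}\qquad
L(P)=\frac1{\delta(P)}.
\]
The finite Lagrange numbers make up the \emph{Lagrange spectrum}
$\mathscr{L}(\XXX,\ZZZ)$, and $\sup_P\delta(P)$ is the \emph{Hurwitz constant}.

Equip $\CC^3$ with the Hermitian pairing
\begin{equation}\label{EqPairing}
\ip{\bx}{\by}=x_1\bar y_1-x_0\bar y_2-x_2\bar y_0.
\end{equation}
We say that $(\alpha,\beta)\in\XXX$ is \emph{represented} by the nonzero multiples
of $(1,\alpha,\beta)$. This identifies $\XXX$ with the set of isotropic lines
other than the line through $\bz_\infty=(0,0,1)$. The \emph{Picard modular group}
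$\Gamma$ consists of the elements of $\mathrm{GL}_3(\ZZ[i])$ that preserve
\eqref{EqPairing}. It acts on $\XXX-\ZZZ$.

\subsection{Main theorem}

\begin{theorem}\label{ThmLagrange}
There is a constant $L_1>\sqrt[4]3$ such that, for $P\in\XXX-\ZZZ$,
\[
L(P)=\sqrt[4]3\quad\text{if } P\in\Gamma P_0,
\qquad
L(P)\ge L_1\quad\text{otherwise.}
\]
In particular, $\sqrt[4]3=1.31607\dots$ is the minimum of
$\mathscr{L}(\XXX,\ZZZ)$ and is an isolated point of it.
\end{theorem}

Both theorems will be deduced from Theorem~\ref{ThmMain}, a sharp bound for a
product of two linear forms on the isotropic vectors of $\ZZ[i]^3$. The constant
$L_1$ comes from a compactness argument, and we do not determine the second value
of the spectrum.

\subsection{Literature review}
Approximation in the Heisenberg group was introduced by Hersonsky and Paulin
\cite{HP02}, who proved that the Hurwitz constant is finite by studying geodesics
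in cusped complex hyperbolic manifolds. (See \cite[\S1]{LV} for a clarification of
the height that their proofs use; it is the height above.) The golden ratio,
placed on the center of $\XXX$, gives the lower bound $5^{-1/4}$, an observation
which we believe also goes back to \cite{HP02}. Theorem~\ref{ThmHurwitz} shows
that this bound is not sharp.

Lukyanenko and Vandehey constructed continued fractions on $\XXX$ in \cite{LV15},
and proved in \cite{LV} that the badly approximable points are those with bounded
digits. Vandehey \cite{Van} showed that the convergents $Z$ of $P$ satisfy
$\Ht(Z)d(P,Z)\le C$ with an explicit $C\approx5656.5$. Parkkonen and Paulin
\cite{PP09} proved that a related spectrum is closed. Their spectrum is defined by
a modified Cygan distance, whose best constant we do not address.

Exact Hurwitz constants are known for many groups acting on \emph{real} hyperbolic
spaces. Examples are $\mathrm{PSL}_2(\ZZ[i])$ \cite{For25,Per30}, the Hecke groups
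\cite{HS86}, and the groups attached to various circles and spheres
\cite{CCGW,CK23,CK}. We know of no earlier determination of the Hurwitz constant
of a Heisenberg group.

\subsection{Comparison with Ford's theorem}
Ford \cite{For25} proved that the Hurwitz constant of $\CC$ with respect to
$\QQ(i)$ is $1/\sqrt3$, with extremal form $x^2-xy+y^2$. The same form produces our
extremal point (\S\ref{SecExample}), and our constant is the square root of Ford's.
However, Ford's theorem does not give our upper bound. It provides a small value of
a binary form at some lattice vector, whereas only isotropic vectors represent
points of $\XXX$.

\subsection{Method and structure of the paper}
In \S\ref{SecPicard} we write $\Ht(Z)^2d(P,Z)^2$ in terms of the pairing, so that
it can be transported by $\Gamma$. This device is used for circles in \cite{CK23}
and \cite[\S\S2--3]{CCGW}. It leads to a function $F$ on $\CC^3$, attached to two
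isotropic lines, which is to be minimized over isotropic lattice vectors.

The main idea is to minimize $F$ over the lattice vectors of \emph{norm $-1$}
instead. In \S\ref{SecNorm} we show that the two minima are comparable. As in
Perron's proof \cite{Per30} of Ford's theorem, this step uses a square lattice
together with the centers of its squares. A minimal vector of norm $-1$ splits the
lattice, and the problem then separates into two problems about quadratic
polynomials in one variable. We solve these in \S\ref{SecQuadratic} and complete
the proofs in \S\ref{SecAdmissible}. No machine computation is needed.

\section{The Picard modular group and pairs of isotropic lines}\label{SecPicard}

\subsection{Preliminary results on linear algebra}
The \emph{norm} of $\bx\in\CC^3$ is $\ip{\bx}{\bx}$, and $\|\bx\|$ denotes its
Euclidean length. A nonzero vector of norm $0$ is \emph{isotropic}. The pairing has
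signature $(2,1)$. Hence, if $\bu$ and $\bw$ are isotropic and not proportional,
then $\ip{\bu}{\bw}\ne0$ and the pairing is positive on their orthogonal complement.
Let $\Lambda=\ZZ[i]^3$ and
\[
\III=\{\bz\in\Lambda\mid \bz\text{ is primitive and isotropic}\},\qquad
\NNN=\{\bx\in\Lambda\mid\ip{\bx}{\bx}=-1\}.
\]
The vectors
\[
\bo=(1,1,1),\qquad \be_1=(-1,-1,0),\qquad \be_2=(0,1,1)
\]
form an orthogonal basis of $\Lambda$, with norms $-1,1,1$.

Every vector with $x_0=1$ has the form
\[
\bv(\xi,t,\kappa)=\bigl(1,\ (1+i)\xi,\ |\xi|^2+\kappa+it\bigr),
\qquad \xi\in\CC,\quad t,\kappa\in\RR.
\]
Its norm is $-2\kappa$. More generally,
\begin{equation}\label{EqKernel}
-\ip{\bv(\xi,t,\kappa)}{\bv(\xi',t',\kappa')}
=|\xi-\xi'|^2+\kappa+\kappa'+i\bigl(t-t'-2\im(\xi\bar\xi')\bigr).
\end{equation}
For $\xi_0\in\CC$ and $t_0\in\RR$, the \emph{translation}
\[
\begin{pmatrix}1&0&0\\(1+i)\xi_0&1&0\\|\xi_0|^2+it_0&(1-i)\bar\xi_0&1\end{pmatrix}
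\]
preserves the pairing and sends $\bv(\xi,t,\kappa)$ to
$\bv(\xi_0+\xi,\,t_0+t+2\im(\bar\xi_0\xi),\,\kappa)$. It belongs to $\Gamma$ when
$\xi_0\in\ZZ[i]$ and $t_0\in\ZZ$. Therefore a translation in $\Gamma$ brings any
$\bv(\xi,t,\kappa)$ into the region
\begin{equation}\label{EqBox}
|\xi|^2\le\tfrac12,\qquad |t|\le\tfrac12.
\end{equation}
The next lemma is the usual reduction argument for $\Gamma$ (cf.~\cite{FFLP,LV15}).

\begin{lemma}\label{LemReduction}
Suppose that $\bx\in\III$, or that $\bx\in\CC^3$ has negative norm. Then some
$g\in\Gamma$ satisfies $|(g\bx)_0|^2\le-\frac32\ip{\bx}{\bx}$. Moreover, $\Gamma$
acts transitively on $\III$ and on $\NNN$.
\end{lemma}

\begin{proof}
The numbers $|(g\bx)_0|=|\ip{\bx}{g^{-1}\bz_\infty}|$ have a minimum. This is clear
if $\bx\in\III$. If $\bx$ has negative norm, it holds because $|\ip{\bx}{\bz}|$ is
comparable to $\|\bz\|$ for isotropic $\bz$. So assume that $|x_0|$ is minimal in
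the orbit of $\bx$ and is nonzero, and that $\bx=x_0\bv(\xi,t,\kappa)$ with
\eqref{EqBox}. The exchange of $x_0$ and $x_2$ belongs to $\Gamma$, so
\[
1\le|x_2/x_0|^2\le(\tfrac12+\kappa)^2+\tfrac14.
\]
Hence $\kappa>1/3$, which gives the first assertion.

For $\bx\in\III$ we get $x_0=0$, so that $\bx$ is a unit multiple of $\bz_\infty$.
For $\bx\in\NNN$ we get $0<|x_0|^2\le3/2$, so we may assume $x_0=1$. Then
$|x_1|^2=2\re x_2-1$ is odd, and a translation in $\Gamma$ takes $\bx$ to $\bo$.
\end{proof}

\subsection{Pairs and their minima}

\begin{definition}
A \emph{pair} $(\bu,\bw)$ is an ordered pair of distinct isotropic lines, each
denoted by a vector that spans it. We define
\[
F_{\bu,\bw}(\bx)=\frac{|\ip{\bx}{\bu}\ip{\bx}{\bw}|}{|\ip{\bu}{\bw}|}
\qquad\text{and}\qquad
m(\bu,\bw)=\inf_{\bz\in\III}F_{\bu,\bw}(\bz).
\]
Two pairs are \emph{equivalent} if they lie in the same $\Gamma$-orbit.
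Convergence of pairs means convergence of the lines to two distinct lines.
\end{definition}

The function $m$ is symmetric and $\Gamma$-invariant. It is also upper
semicontinuous, being an infimum of continuous functions.

If $\bp$ and $\bp'$ represent $P$ and $P'$ and have first coordinate $1$, then
$|\ip{\bp}{\bp'}|=d(P,P')^2$. Consequently, if $\bz\in\III$ represents $Z\in\ZZZ$, then
\begin{equation}\label{EqDictionary}
F_{\bp,\bz_\infty}(\bz)=\Ht(Z)^2d(P,Z)^2,
\qquad
F_{\bp,\bp'}(\bz_\infty)=d(P,P')^{-2}.
\end{equation}
Note that only finitely many $Z\in\ZZZ$ have both $\Ht(Z)$ and $d(P,Z)$ below a
given bound.

\begin{lemma}\label{LemCompact}
Let $(\bu_n,\bw_n)$ be pairs and let $\bz_n\in\III$. Suppose that the numbers
$F_{\bu_n,\bw_n}(\bz_n)$ lie in a compact subset of $(0,\infty)$. Then there are
$g_n\in\Gamma$ such that $(g_n\bu_n,g_n\bw_n)$ has a convergent subsequence and
$\|g_n\bu_n\|\le2|\ip{\bu_n}{\bz_n}|$.
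\end{lemma}

\begin{proof}
Choose $g_n$ with $g_n\bz_n=\bz_\infty$. Then $g_n\bu_n$ and $g_n\bw_n$ represent
points of $\XXX$, and $|(g_n\bu_n)_0|=|\ip{\bu_n}{\bz_n}|$. After composing $g_n$
with a translation, the first point satisfies \eqref{EqBox}. This gives the bound
on $\|g_n\bu_n\|$. By \eqref{EqDictionary}, the distance between the two points
stays in a compact subset of $(0,\infty)$.
\end{proof}

Let $\bp=(1,\alpha,\beta)$ represent $P\in\XXX-\ZZZ$. We call $(\bu,\bw)$ a
\emph{limit pair} of $P$ if there are $g_n\in\Gamma$ with
\[
\|g_n\bp\|\to0\qquad\text{and}\qquad(g_n\bp,g_n\bz_\infty)\to(\bu,\bw).
\]
The following lemma replaces the passage to doubly infinite sequences in
\cite{Bom07} and \cite[\S4.1]{CCGW}.

\begin{lemma}\label{LemLimitPair}
If $\delta(P)>0$, then $P$ has a limit pair, and every limit pair of $P$ satisfies
$m(\bu,\bw)\ge\delta(P)^2$.
\end{lemma}

\begin{proof}
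Fix $0<\eta<\delta(P)^2$. By \eqref{EqDictionary}, the set
$E=\{\bz\in\III\mid F_{\bp,\bz_\infty}(\bz)<\eta\}$ is finite. Since $P$ is
irrational, $\ip{\bz}{\bp}\neq0$ for all $\bz\in\III$. Therefore a sequence
$\bz_n\in\III$ with $\ip{\bz_n}{\bp}\to0$ eventually avoids $E$. Given a limit pair
and $\bz\in\III$, apply this to $\bz_n=g_n^{-1}\bz$. We obtain
$F_{\bu,\bw}(\bz)\ge\eta$, which proves the second assertion.

The vector $n\bp+n^{-1}\bz_\infty$ has norm $-2$. So Lemma~\ref{LemReduction}
provides $\bz_n\in\III$ with $|\ip{\bz_n}{n\bp+n^{-1}\bz_\infty}|^2\le3$. Write
$\bz_n=a\bp+b\bz_\infty+\by$ with $\by$ orthogonal to $\bp$ and $\bz_\infty$. Then
$\ip{\bz_n}{\bp}=-b$, $\ip{\bz_n}{\bz_\infty}=-a$ and
$2\re(a\bar b)=\ip{\by}{\by}\ge0$. It follows that $n^2|b|^2+n^{-2}|a|^2\le3$.
Thus $\ip{\bz_n}{\bp}\to0$, and $\eta\le F_{\bp,\bz_\infty}(\bz_n)=|ab|\le3/2$ for
large $n$. Lemma~\ref{LemCompact} now produces a limit pair.
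\end{proof}

\subsection{An example}\label{SecExample}
Let
\[
\bu_0=\bo+\omega\be_1=\bar\omega\,(1,1,\omega),\qquad \bw_0=\bo+\bar\omega\be_1.
\]
Then $\bu_0$ represents $P_0$, $\ip{\bu_0}{\bw_0}=i\sqrt3\,\omega$, and
\[
F_{\bu_0,\bw_0}(c\bo+a\be_1+b\be_2)=|c^2-ca+a^2|/\sqrt3.
\]
For Gaussian integers $a$ and $c$, the number $c^2-ca+a^2$ vanishes only if
$a=c=0$, and this does not happen for an isotropic vector. Hence
\begin{equation}\label{EqExample}
m(\bu_0,\bw_0)=1/\sqrt3.
\end{equation}
The infimum is attained at $\bo+\be_1$, at $\bo+i\be_1$, and at the four vectors
$\bo+i^k\be_2$.

With respect to the basis $\bo,\be_1,\be_2$, define two elements of $\Gamma$ by
\[
M=\begin{pmatrix}2+i&-2i&0\\2i&2-i&0\\0&0&1\end{pmatrix},
\qquad
J=\begin{pmatrix}1+i&-1&0\\i&-1-i&0\\0&0&1\end{pmatrix}.
\]
The matrix $J$ exchanges the lines through $\bu_0$ and $\bw_0$. With
$\lambda=2+\sqrt3$, we have $M\bu_0=\lambda\bu_0$, $M\bw_0=\lambda^{-1}\bw_0$ and
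$M\be_2=\be_2$.

\begin{lemma}\label{LemBelow}
Let $\by$ be an isotropic vector that is proportional to neither $\bu_0$ nor $\bw_0$.
Then $F_{\bu_0,\by}(\bz)<1/\sqrt3$ for infinitely many $\bz\in\III$. Moreover,
$m(\by,\bw_0)<1/\sqrt3$.
\end{lemma}

\begin{proof}
Since $\ip{\by}{\bu_0}\ne0$, we may take $\by=\bw_0+\alpha\bu_0+\gamma\be_2$ with
$(\alpha,\gamma)\ne(0,0)$. If $\bz$ attains the infimum in \eqref{EqExample}, then
\begin{equation}\label{EqPerturb}
\sqrt3\,F_{\bu_0,\by}(M^n\bz)=
\left|1+\lambda^{-n}\bar\gamma\frac{\ip{\bz}{\be_2}}{\ip{\bz}{\bw_0}}
+\lambda^{-2n}\bar\alpha\frac{\ip{\bz}{\bu_0}}{\ip{\bz}{\bw_0}}\right|.
\end{equation}
If $\gamma\neq0$, choose $\bz=\bo+i^k\be_2$ so that the coefficient
$-i^k\bar\gamma$ of $\lambda^{-n}$ has negative real part. If $\gamma=0$, the
isotropy of $\by$ shows that $c=\alpha\omega$ is real and nonzero. The coefficient
of $\lambda^{-2n}$ is then $-c$ for $\bz=\bo+\be_1$ and $c/\lambda$ for
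$\bz=\bo+i\be_1$, and we choose the vector for which it is negative. In both cases
\eqref{EqPerturb} is less than $1$ for all large $n$, and the vectors $M^n\bz$ are
distinct. The last assertion follows from $m(\by,\bw_0)=m(\bu_0,J\by)$.
\end{proof}

\begin{lemma}\label{LemPush}
Suppose that $(\bu_n,\bw_n)\to(\bu_0,\bw_0)$ and that no $\bu_n$ with $n\ge1$ is
proportional to $\bu_0$. Then, along a subsequence, there are integers $k_n\ge0$
such that $\|M^{-k_n}\bu_n\|/\|\bu_n\|$ is bounded and
\[
(M^{-k_n}\bu_n,M^{-k_n}\bw_n)\to(\by,\bw_0),
\]
where $\by$ is proportional to neither $\bu_0$ nor $\bw_0$.
\end{lemma}

\begin{proof}
We may take $\bu_n=\bu_0+\beta_n\bw_0+\gamma_n\be_2$ and
$\bw_n=\bw_0+\alpha_n\bu_0+\gamma_n'\be_2$, where all four coefficients tend to $0$
and $(\beta_n,\gamma_n)\ne(0,0)$. Then
\begin{align*}
M^{-k}\bu_n&=\lambda^{-k}(\bu_0+\lambda^{2k}\beta_n\bw_0+\lambda^k\gamma_n\be_2),\\
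M^{-k}\bw_n&=\lambda^{k}(\bw_0+\lambda^{-2k}\alpha_n\bu_0+\lambda^{-k}\gamma_n'\be_2).
\end{align*}
Let $k_n$ be the least $k\ge0$ with $\lambda^{2k}|\beta_n|+\lambda^k|\gamma_n|\ge1$.
For large $n$ this sum lies in $[1,\lambda^2]$, and it remains to take a convergent
subsequence.
\end{proof}

\section{Vectors of norm $-1$}\label{SecNorm}

We call a pair \emph{admissible} if $m(\bu,\bw)\ge1/\sqrt3$. In this section we
prove the following comparison.

\begin{proposition}\label{PropNorm}
If $(\bu,\bw)$ is admissible, then $F_{\bu,\bw}(\bx)\le2.1\,m(\bu,\bw)$ for some
$\bx\in\NNN$.
\end{proposition}

\subsection{An estimate in one variable}

\begin{lemma}\label{LemFiber}
Let $A,B\ge0$ and $\sigma\in\RR$. Put $R=(A+B)/2$ and $S=\sigma^2$, and suppose that
\[
R+\tfrac45S\le\tfrac67\qquad\text{and}\qquad|\sigma|\le R+\tfrac{\sqrt3}2.
\]
Define $f_\kappa(t)=|A+\kappa+i(t-\sigma)|\,|B+\kappa+i(t+\sigma)|$. Then every
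coset of $\ZZ$ in $\RR$ contains
\begin{enumerate}
\item[\textup{(a)}] a number $t$ with $f_0(t)<0.996$, and
\item[\textup{(b)}] a number $t$ with $f_{1/2}(t)<2.092$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\Delta=(B-A)/2$ and $\Phi=R^2+\Delta^2+S$. Then $\Delta^2\le R^2$ and
\[
f_0(t)^2=(\Phi+t^2)^2-4(R\Delta+\sigma t)^2.
\]
Let $t\in[0,1)$ belong to the coset, and put $v=t(1-t)\in[0,\frac14]$. Give the
points $t$ and $t-1$ the weights $1-t$ and $t$. The first, second and fourth
moments are $0$, $v$ and $v(1-3v)$. So the weighted mean of $f_0^2$ is
\[
E=E'+v(1-3v),\qquad\text{where}\quad E'=\Phi^2-4R^2\Delta^2+v(2\Phi-4S).
\]
Note that $v(1-3v)\le1/12$. We show that $E<0.991<0.996^2$.

Suppose that $S\ge3/4$, so that $R\le9/35$. If $R\le0.1$, then
$\Phi\le0.02+(0.1+\frac{\sqrt3}2)^2<0.97$. If $R\ge0.1$, then
$\Phi\le2R^2-\frac54R+\frac{15}{14}<0.97$. Hence $1+2\Phi-4S<0$ and
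$E\le\Phi^2<0.95$.

Suppose that $1/2\le S\le3/4$. Then $\Phi\le2(\frac67-\frac45S)^2+S<0.92$ by
convexity. Hence $2\Phi-4S<0$ and $E\le\Phi^2+\frac1{12}<0.93$.

Finally, suppose that $S\le1/2$. It suffices to show $E'<0.9072$. Since $E'$ is
convex in $\Delta^2$ and affine in $v$, we may assume that $\Delta^2\in\{0,R^2\}$
and $v\in\{0,\frac14\}$. If $\Delta=0$, then $E'=(R^2+S)^2+2v(R^2-S)$. This
increases with $R$, and it is convex in $S$ when $R=\frac67-\frac45S$. At $S=0$ it
is at most $(\frac67)^4+\frac12(\frac67)^2<0.9072$, and at $S=\frac12$ it is less
than $0.51$. If $\Delta^2=R^2$, then $E'$ equals
\[
4SR^2+S^2\qquad\text{or}\qquad(1+4S)R^2+S(S-\tfrac12).
\]
Since $4S+\frac52R+\frac52R\le\frac{30}7$, the inequality of arithmetic and
geometric means gives
\[
4SR^2\le\tfrac4{25}(\tfrac{10}7)^3<0.47,\qquad
(1+4S)R^2\le\tfrac4{25}(\tfrac{37}{21})^3<0.88.
\]
So $E'<0.88$ in this case, and (a) is proved.

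For (b), let $U=(A+\frac12)^2+\frac14$, $V=(B+\frac12)^2+\frac14$ and $c=\sqrt{V/U}$.
For a suitable $t_*$ we have
\[
c(t-\sigma)^2+c^{-1}(t+\sigma)^2=(c+c^{-1})(t-t_*)^2+\frac{4S}{c+c^{-1}}.
\]
Choose $t$ in the coset with $|t-t_*|\le\frac12$. The inequality
$2xy\le cx^2+c^{-1}y^2$ gives
\[
f_{1/2}(t)\le\tfrac12(cU+c^{-1}V)+S=\sqrt{UV}+S.
\]
Since $\log(x^2+\frac14)$ is concave for $x\ge\frac12$, this is at most
$(R+\frac12)^2+\frac14+\frac{15}{14}-\frac54R$. The maximum of the last expression
on $[0,\frac67]$ is $\frac{205}{98}<2.092$.
\end{proof}

\subsection{Proof of Proposition~\ref{PropNorm}}
Write $F=F_{\bu,\bw}$ and $m=m(\bu,\bw)$. By Lemma~\ref{LemReduction}, we may assume
that $m\le F(\bz_\infty)<1.001\,m$. Then $\bu$ and $\bw$ represent points of $\XXX$.
So there is a translation $T$, not necessarily in $\Gamma$, such that we may take
\[
\bu=T\bv(h,s,0),\qquad\bw=T\bv(-h,-s,0)
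\]
with $h\in\CC$ and $s\in\RR$. Put $H=|h|^2$. By \eqref{EqKernel}, we have
$|4H+2is|=1/F(\bz_\infty)\le\sqrt3$, that is,
\begin{equation}\label{EqHs}
16H^2+4s^2\le3.
\end{equation}
Also by \eqref{EqKernel},
\begin{equation}\label{EqFiber}
F\bigl(T\bv(\xi,t,\kappa)\bigr)=F(\bz_\infty)f_\kappa(t),
\end{equation}
where $f_\kappa$ is as in Lemma~\ref{LemFiber} with
\[
A=|\xi-h|^2,\qquad B=|\xi+h|^2,\qquad\sigma=s+2\im(\xi\bar h).
\]
Here $R=|\xi|^2+H$, and so $|\sigma|\le|s|+2|\xi||h|\le\frac{\sqrt3}2+R$.

A vector $\bv(\xi',t',\kappa)$ lies in $\Lambda$ exactly when $(1+i)\xi'\in\ZZ[i]$,
$|\xi'|^2+\kappa\in\ZZ$ and $t'\in\ZZ$. Hence there is a coset $\Xi$ of
$(1+i)^{-1}\ZZ[i]$ in $\CC$ with the following property. For each $\xi\in\Xi$ there
is $\kappa\in\{0,\frac12\}$ such that $T\bv(\xi,t,\kappa)\in\Lambda$ for all $t$ in
some coset of $\ZZ$. These vectors belong to $\III$ if $\kappa=0$, and to $\NNN$ if
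$\kappa=\frac12$.

Consider $\Psi=R+\frac45\sigma^2$ as a quadratic polynomial in $\xi\in\RR^2$. Its
minimum is $H+4s^2/(5+16H)$, and its quadratic part has trace $2+\frac{16}5H$. The
set $\Xi$ is a square grid of side $1/\sqrt2$. Round the two grid coordinates of
the minimum point up or down at random, independently and without changing their
means. Each coordinate then has variance at most $1/8$. So the mean of $\Psi$
exceeds its minimum by at most one eighth of the trace. Using \eqref{EqHs}, we find
$\xi\in\Xi$ with
\[
\Psi(\xi)\le H+\frac{3-16H^2}{5+16H}+\frac14+\frac{2H}5
=\frac9{16}+\frac{2H}5+\frac{23}{16(5+16H)}.
\]
The right side is convex on $0\le H\le\sqrt3/4$, and its values at the endpoints
are $0.85$ and $0.8562\dots$. Both are less than $6/7$, so Lemma~\ref{LemFiber}
applies to this $\xi$.

If $\kappa=0$, then \eqref{EqFiber} gives $\bz\in\III$ with
$F(\bz)<0.996\cdot1.001\,m<m$, which is impossible. Therefore $\kappa=\frac12$, and
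we obtain $\bx\in\NNN$ with $F(\bx)<2.092\cdot1.001\,m<2.1\,m$. \qed

\section{Quadratic polynomials with roots in the unit disk}\label{SecQuadratic}

In this section, $\mu$ is a positive number with $\mu^2\ge0.226$.

\begin{definition}
A polynomial $Q(x)=(x-a)(x-b)$ with $|a|,|b|\le1$ is \emph{$\mu$-reduced} if
\[
|Q(i^k)|\ge\mu\quad\text{and}\quad|Q((1+i)i^k)|\ge1\qquad\text{for }k=0,1,2,3.
\]
\end{definition}

\subsection{One polynomial}

\begin{lemma}\label{LemDichotomy}
Let $Q(x)=x^2-sx+p$ be $\mu$-reduced, and put $\rho=|p|$ and $W=1+\rho^2-|s|^2$.
Then at least one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] $W\ge\mu^2$;
\item[\textup{(II)}] $W+\rho^2>\frac32\mu^2$ and $W+\rho^2+(1-\rho)^2>2\mu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, the subscripts $1$ and $2$ denote real and imaginary parts. Both the
hypothesis and the conclusion are unchanged if the roots $a,b$ are multiplied by
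$i$ or conjugated. So we may assume that $s$ lies in the closed first quadrant.
Applying $x\mapsto i\bar x$ to the roots preserves this condition and replaces
$Q(1+i)$ by $-\overline{Q(1+i)}$. So we may also assume that $\re Q(1+i)\le0$. Put
\[
\epsilon=s-1,\qquad q=Q(1)=p-\epsilon,\qquad
\zeta=i-Q(1+i),\qquad\zeta'=i-\overline{Q(1-i)}.
\]
Then
\begin{equation}\label{EqZeta}
\zeta=(1-q_1-\epsilon_2)+i(\epsilon_1-q_2),\qquad
\zeta'=(1-q_1+\epsilon_2)+i(\epsilon_1+q_2),
\end{equation}
and our normalization gives $\epsilon_2\ge0$ and $\zeta_1\ge0$. By hypothesis,
$|\zeta-i|\ge1$. Since $1+i-a$ and $1+i-b$ lie in the closed first quadrant, we
also have $\zeta_2\le1$. These two facts imply
\begin{equation}\label{EqArc}
\zeta_2\le\zeta_1,\qquad\text{and}\qquad
\zeta_2\le1-\sqrt{1-\zeta_1^2}\quad\text{if }\zeta_1\le1.
\end{equation}
The same statements hold for $\zeta'$.

Define $X=|q|^2-W$ and $V=W+\rho^2-2|q|^2$. Expanding, we find
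\begin{align}
X&=2\bigl(\epsilon_1(1-q_1)-\epsilon_2q_2\bigr)=2(\epsilon_1\zeta_1+\epsilon_2\zeta_2),\label{EqX}\\
V&=|\epsilon|^2+2\epsilon_1-2X=|\epsilon|^2-2\epsilon_1(1-2q_1)+4\epsilon_2q_2.\label{EqV}
\end{align}
Recall that $|q|^2\ge\mu^2\ge0.226$. If $X\le0$, then (I) holds. If $V>0$, then
(II) holds. So assume that $X>0$ and $V\le0$. To obtain (II), it suffices to prove
\begin{equation}\label{EqGoal}
V>-0.1\qquad\text{and}\qquad V>-(1-\rho)^2.
\end{equation}
If $\zeta_1=0$, then \eqref{EqArc} and \eqref{EqX} give $X\le0$. Hence $\zeta_1>0$,
and we can define
\[
\tau=\frac{\zeta_2}{\zeta_1}\le1,\qquad
\chi=\frac X{2\zeta_1}=\epsilon_1+\tau\epsilon_2>0.
\]

\smallskip\noindent\emph{Case 1: $\zeta_1\le1/2$.}
Here \eqref{EqArc} gives $\tau\le2-\sqrt3<0.27$, and \eqref{EqV} becomes
\[
V=|\epsilon|^2-2\tau\epsilon_2+2\chi(1-2\zeta_1)\ge|\epsilon-i\tau|^2-\tau^2.
\]
Since $V\le0$, $\epsilon\ne0$ and $\epsilon_2\ge0$, it follows that $\tau>0$,
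$|\epsilon-i\tau|\le\tau$ and $V\ge-\tau^2$. So \eqref{EqGoal} will follow from
$\rho<1-\tau$. We have
\[
p=n+(1+i)(\epsilon-i\tau),\qquad\text{where}\quad
n=(1-\zeta_1-\tau)+i\tau(1-\zeta_1).
\]
The inequality $|\zeta-i|\ge1$ says that $\zeta_1\ge2\tau/(1+\tau^2)$, so
$\zeta_1\ge1.86\tau$. Therefore
\[
|n|^2\le(1-2.86\tau)^2+\tau^2(1-1.86\tau)^2\le(1-2.86\tau)^2+0.14\tau<(1-2.42\tau)^2.
\]
Here we used $\tau(1-1.86\tau)<0.14$ and $0.44(2-5.28\tau)>0.25$. Hence
$\rho\le|n|+\sqrt2\,\tau<1-\tau$, as required.

\smallskip\noindent\emph{Case 2: $\zeta_1>1/2$,} that is, $q_1+\epsilon_2<1/2$.
Put $y=|q_2|$. We proceed in four steps.

\smallskip\noindent\emph{Step 1: $\zeta_1<0.8$ and $\tau\le\zeta_1/1.6<1/2$.}
Since $|a|\le1$, we have $\re(1-a)\ge|1-a|^2/2$, and likewise for $b$. Thus
\[
\re\bigl(q\,\overline{(2-s)}\bigr)=|1-a|^2\re(1-b)+|1-b|^2\re(1-a)\ge|q|^2.
\]
In other words,
\begin{equation}\label{EqDisk}
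|q|^2\le q_1-\epsilon_1q_1-\epsilon_2q_2=q_1+\tau\epsilon_2-\chi(1-\zeta_1).
\end{equation}
Next, $1\le|Q(1+i)|\le\frac12(|1+i-a|^2+|1+i-b|^2)\le3-s_1-s_2$. So
$\chi\le\epsilon_1+\epsilon_2\le1$. Since $q_1+\tau\epsilon_2\le1-\zeta_1$,
inequality \eqref{EqDisk} gives $0.226\le(1-\chi)(1-\zeta_1)$. Hence $\zeta_1<0.8$,
and the bound for $\tau$ follows from \eqref{EqArc}.

\smallskip\noindent\emph{Step 2: $q_1>1/5$ and $y<2q_1$.}
Suppose that $q_2\ge0$. Then $X>0$ forces $0<\epsilon_1\le1$, and \eqref{EqDisk}
gives $|q|^2\le q_1(1-\epsilon_1)$. So $q_1>|q|^2>1/5$ and
$y^2<q_1-q_1^2<4q_1^2$.

Suppose that $q_2<0$. Then $y=\zeta_2-\epsilon_1=\tau(1-q_1)-\chi$. So $\tau>0$ and
$y<(1-q_1)/2$. By \eqref{EqDisk} and Step 1,
\[
0.226\le q_1+\tau\epsilon_2=(1-\tau)q_1+\tau(1-\zeta_1)\le(1-\tau)q_1+\tfrac1{6.4}.
\]
Hence $q_1>0.069$. On the interval $[0.069,0.2]$, the convex function
$x^2+(1-x)^2/4$ is less than $0.222$. At $x=q_1$ it exceeds $|q|^2$. Therefore
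$q_1>1/5$ and $y<2/5<2q_1$.

\smallskip\noindent\emph{Step 3: $q_1>0.44$ and $y<0.18$.}
Let $\eta=\epsilon_2$ if $q_2<0$, and $\eta=-\epsilon_2$ otherwise. Then
$X=2(\epsilon_1(1-q_1)+\eta y)$. Put
\[
Y=(1-q_1-\eta)^2+(1-y-\epsilon_1)^2-1,\qquad G=(1-q_1)^2+(1-y)^2-1.
\]
By \eqref{EqZeta}, $Y$ equals $|\zeta-i|^2-1$ or $|\zeta'-i|^2-1$, so $Y\ge0$. From
\eqref{EqV} we get $V-Y=-G+2\eta(1-q_1)+2\epsilon_1(2-y)-2X$. Eliminating
$\epsilon_1$ gives
\[
(1-q_1)(V-Y)=X(2q_1-y)-G(1-q_1-2\eta).
\]
The left side is at most $0$, while $X(2q_1-y)>0$ and $1-q_1-2\eta>q_1>0$. We
conclude that $G>0$.

Suppose that $q_1\le0.44$, and put $y_0=\sqrt{0.226-q_1^2}$. Since $y_0\le y<1$, we
have $G\le1.226-2(q_1+y_0)$. The function $q_1+y_0$ is concave in $q_1$, and it is
at least $0.62$ at both $q_1=0.2$ and $q_1=0.44$. So $G<0$, a contradiction. Thus
$q_1>0.44$, and $G>0$ gives $y<1-\sqrt{1-0.56^2}<0.18$.

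\smallskip\noindent\emph{Step 4: proof of \eqref{EqGoal}.}
We now have $0.44<q_1<0.5$ and $\epsilon_2<0.06$. By \eqref{EqV},
\[
V\ge-(1-2q_1)^2-4\epsilon_2y>-0.06.
\]
Both $\zeta_1$ and $\zeta_1'$ lie in $[0,0.62]$, so \eqref{EqArc} gives
$\epsilon_1+y=\max\{\zeta_2,\zeta_2'\}<0.22$. Also
$\epsilon_1>-\tau\epsilon_2>-0.03$, so $p_1=q_1+\epsilon_1>0$. Therefore
\[
\rho\le p_1+|p_2|\le(q_1+\epsilon_2)+(\epsilon_1+y)<0.72,
\]
and $(1-\rho)^2>0.07$. This proves \eqref{EqGoal} and the lemma.
\end{proof}

\subsection{Two polynomials}

\begin{proposition}\label{PropTwo}
Let $a_1,a_2,b_1,b_2\in\CC$ satisfy $|a_1|^2+|a_2|^2=|b_1|^2+|b_2|^2=1$. Suppose
that $Q_j(x)=(x-a_j)(x-b_j)$ is $\mu$-reduced for $j=1,2$. Then
\[
D:=|1-a_1\bar b_1-a_2\bar b_2|\ge\sqrt3\,\mu.
\]
If equality holds, then $a_2=b_2=0$ and $\{a_1,b_1\}=\{\omega,\bar\omega\}$, after
possibly exchanging the indices and multiplying $a_1$ and $b_1$ by a common power
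of $i$.
\end{proposition}

\begin{proof}
Let $\rho_j$ and $W_j$ be the quantities attached to $Q_j$ in
Lemma~\ref{LemDichotomy}, and write $a_j\bar b_j=\rho_j\theta_j$ with
$|\theta_j|=1$. By the Cauchy--Schwarz inequality, $\sigma:=\rho_1+\rho_2\le1$.
Since $W_j=(1-|a_j|^2)(1-|b_j|^2)-2\re(a_j\bar b_j)$, we have
\begin{equation}\label{EqW}
W_1=\rho_2^2-2\rho_1\re\theta_1,\qquad W_2=\rho_1^2-2\rho_2\re\theta_2.
\end{equation}
Consequently,
\begin{equation}\label{EqD}
D^2=1+W_1+W_2+2\rho_1\rho_2\re(\theta_1\bar\theta_2)\ge W_1+W_2+1-2\rho_1\rho_2.
\end{equation}
If both polynomials satisfy (II), then $D^2>3\mu^2$, because
$1-2\rho_1\rho_2\ge\rho_1^2+\rho_2^2$. If $Q_j$ satisfies (II) and the other
polynomial satisfies (I), then again $D^2>3\mu^2$, because
$1-2\rho_1\rho_2\ge\rho_j^2+(1-\rho_j)^2$.

Suppose that both satisfy (I). By \eqref{EqW},
\[
\rho_1\rho_2|1+\theta_1+\theta_2|^2
=\rho_1^3+\rho_2^3+3\rho_1\rho_2-\rho_2W_1-\rho_1W_2+2\rho_1\rho_2\re(\theta_1\bar\theta_2).
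\]
Combining this with \eqref{EqD}, we obtain the identity
\begin{equation}\label{EqIdentity}
\begin{aligned}
D^2-3\mu^2={}&(1+\rho_2)(W_1-\mu^2)+(1+\rho_1)(W_2-\mu^2)+\rho_1\rho_2|1+\theta_1+\theta_2|^2\\
&+(1-\sigma)\bigl(\sigma+(\rho_1-\rho_2)^2+1+\rho_1\rho_2-\mu^2\bigr).
\end{aligned}
\end{equation}
We have $\mu^2\le\min_jW_j\le1+\min_j\rho_j^2\le1+\rho_1\rho_2$. Also $\sigma>0$,
since otherwise $W_1=0$. So the last factor in \eqref{EqIdentity} is positive and
all four terms are nonnegative. This proves the inequality.

If equality holds, then $W_1=W_2=\mu^2$ and $\sigma=1$. The latter implies
$|a_j|=|b_j|$. Exchange the indices, if necessary, so that $\rho_1>0$. We claim
that $\re\theta_1=-1/2$. If $\rho_2>0$, this follows from $1+\theta_1+\theta_2=0$.
If $\rho_2=0$, it follows from \eqref{EqW} and $W_1=W_2$. Hence
$\{a_1,b_1\}=\{re^{i\phi}\omega,re^{i\phi}\bar\omega\}$ for some $r\in(0,1]$, and we
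may assume that $|\phi|\le\pi/4$. Now
\[
0\le|Q_1(1)|^2-W_1=2r\cos\phi\,(2r\cos\phi-1-r^2),
\]
which forces $r=1$ and $\phi=0$.
\end{proof}

\section{Admissible pairs and Lagrange numbers}\label{SecAdmissible}

\subsection{Admissible pairs}

\begin{proposition}\label{PropAdmissible}
If $(\bu,\bw)$ is admissible, then $m(\bu,\bw)=1/\sqrt3$, and $(\bu_0,\bw_0)$ is a
limit of pairs equivalent to $(\bu,\bw)$.
\end{proposition}

\begin{proof}
Every pair can be written uniquely as
\begin{equation}\label{EqBall}
(\bo+\bar a_1\be_1+\bar a_2\be_2,\ \bo+\bar b_1\be_1+\bar b_2\be_2)
\end{equation}
with $|a_1|^2+|a_2|^2=|b_1|^2+|b_2|^2=1$. In the notation of
Proposition~\ref{PropTwo}, its function $F$ satisfies
\begin{equation}\label{EqFQ}
F(\bo)=1/D\ge1/2,\qquad F(x\bo+\be_j)=|Q_j(x)|/D.
\end{equation}

Let $m=m(\bu,\bw)$ and $m'=\inf_{\NNN}F_{\bu,\bw}$. By Proposition~\ref{PropNorm},
$m'\le2.1\,m$. Since $\Gamma$ is transitive on $\NNN$, there is a sequence of pairs
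equivalent to $(\bu,\bw)$ along which $F(\bo)\to m'$. Pass to a subsequence along
which the coefficients in \eqref{EqBall} converge. In the limit $D=1/m'>0$, so the
limit is a pair. Its function $F$ is at least $m$ on $\III$ and at least $m'$ on
$\NNN$.

Let $x\in\ZZ[i]$. The vector $x\bo+\be_j$ belongs to $\III$ if $|x|=1$, and to
$\NNN$ if $|x|^2=2$. So \eqref{EqFQ} shows that the polynomials $Q_1$ and $Q_2$ of
the limit are $\mu$-reduced with $\mu=m/m'=mD$. Here $\mu^2\ge2.1^{-2}>0.226$.
Proposition~\ref{PropTwo} gives $D\ge\sqrt3\,mD$, that is, $m\le1/\sqrt3$.

Since $(\bu,\bw)$ is admissible, equality holds. Permutations of $\be_1,\be_2$ and
multiplications of these vectors by units define elements of $\Gamma$. So, by
Proposition~\ref{PropTwo}, the limit is equivalent to $(\bu_0,\bw_0)$ or to
$(\bw_0,\bu_0)$. These two pairs are exchanged by $J$.
\end{proof}

We now isolate the extremal pair by means of the automorph $M$, as in the classical
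isolation theorem for binary quadratic forms \cite[Chapter II]{Cas57}.

\begin{theorem}[Main Theorem]\label{ThmMain}
There is a constant $0<m_1<1/\sqrt3$ with the following property. A pair
$(\bu,\bw)$ satisfies $m(\bu,\bw)=1/\sqrt3$ if it is equivalent to $(\bu_0,\bw_0)$,
and $m(\bu,\bw)\le m_1$ otherwise.
\end{theorem}

\begin{proof}
The first assertion is \eqref{EqExample}. By Proposition~\ref{PropAdmissible},
$m\le1/\sqrt3$ for all pairs. So, if no such $m_1$ exists, there are pairs
$(\bu_n,\bw_n)$, $n\ge1$, not equivalent to $(\bu_0,\bw_0)$, with
$m(\bu_n,\bw_n)\to1/\sqrt3$.

By Lemma~\ref{LemCompact}, we may assume that these pairs converge. The limit is
admissible by semicontinuity, so Proposition~\ref{PropAdmissible} applies to it.
After passing once more to a subsequence and to equivalent pairs, we may therefore
assume that $(\bu_n,\bw_n)\to(\bu_0,\bw_0)$. No term equals the limit. Replacing
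$(\bu_n,\bw_n)$ by $(J\bw_n,J\bu_n)$ where necessary, we may assume that $\bu_n$ is
never proportional to $\bu_0$. Now Lemma~\ref{LemPush} and semicontinuity give an
admissible pair $(\by,\bw_0)$ with $\by$ proportional to neither $\bu_0$ nor
$\bw_0$. This contradicts Lemma~\ref{LemBelow}.
\end{proof}

\subsection{Lagrange numbers}

\begin{proof}[Proof of Theorems~\ref{ThmHurwitz} and \ref{ThmLagrange}]
Let $\bp$ represent $P\in\XXX-\ZZZ$.

Suppose first that $P\in\Gamma P_0$, and choose $g\in\Gamma$ with $g\bp$
proportional to $\bu_0$. The lattice vector $\by=g\bz_\infty$ is proportional to
neither $\bu_0$ nor $\bw_0$, and $F_{\bp,\bz_\infty}(\bz)=F_{\bu_0,\by}(g\bz)$. By
Lemma~\ref{LemBelow} and \eqref{EqDictionary}, there are infinitely many
$Z\in\ZZZ$ with
\begin{equation}\label{EqHurwitz}
\Ht(Z)\,d(P,Z)<3^{-1/4}.
\end{equation}
In particular, $\delta(P)\le3^{-1/4}$. On the other hand, let $\bw=g^{-1}\bw_0$, so
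that $F_{\bp,\bw}\ge1/\sqrt3$ on $\III$. If $\bz\in\III$ represents $Z$, then
\[
\frac{F_{\bp,\bz_\infty}(\bz)}{F_{\bp,\bw}(\bz)}
=\left|\frac{\ip{\bz}{\bz_\infty}\ip{\bp}{\bw}}{\ip{\bz}{\bw}\ip{\bp}{\bz_\infty}}\right|
\longrightarrow1\qquad\text{as }Z\to P.
\]
Every sequence with $\Ht(Z)\to\infty$ and $\Ht(Z)d(P,Z)$ bounded tends to $P$.
Hence $\delta(P)=3^{-1/4}$.

Next we show that $\delta(P)^2>m_1$ implies $P\in\Gamma P_0$. By
Lemma~\ref{LemLimitPair} and Theorem~\ref{ThmMain}, such a point $P$ has a limit
pair, and all its limit pairs are equivalent to $(\bu_0,\bw_0)$. So there are
$g_n\in\Gamma$ with $\|g_n\bp\|\to0$ and $(g_n\bp,g_n\bz_\infty)\to(\bu_0,\bw_0)$.
Suppose that no $g_n\bp$ is proportional to $\bu_0$. Then, by Lemma~\ref{LemPush},
the elements $M^{-k_n}g_n$ produce a limit pair $(\by,\bw_0)$ of $P$, and
$m(\by,\bw_0)<1/\sqrt3$ by Lemma~\ref{LemBelow}. This pair is not equivalent to
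$(\bu_0,\bw_0)$, a contradiction. Hence $P\in\Gamma P_0$.

This proves Theorem~\ref{ThmLagrange} with $L_1=m_1^{-1/2}$. If $P\notin\Gamma P_0$,
then $\delta(P)<3^{-1/4}$, so \eqref{EqHurwitz} has infinitely many solutions in
this case as well. Finally, $\delta(P_0)=3^{-1/4}$ shows that the constant cannot
be improved, and Theorem~\ref{ThmHurwitz} follows.
\end{proof}

\end{document}
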